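\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\me}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\title{Linearized Quantum Gravity on Any Vacuum Background:\\ the Projection Operator for Infinitely Many Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Projection Operator formalism is solved without a cutoff for an arbitrary square-summable family of linear constraints, of either Dirac class, in an arbitrary Fock representation. The reduced reproducing kernel converges, with an explicit error bound, and defines a Fock representation of the Dirac bracket on its maximal domain. Quantization commutes with reduction for every way of writing the constraints if and only if finitely many of them are second class. Otherwise a change of basis among the constraints creates infinitely many spurious oscillators. The constraints of linearized gravity are all first class. The method therefore yields exactly the Fock space of linearized solutions modulo gauge, on every vacuum background and for every cosmological constant, with no gauge choice.
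\end{abstract}

\section{Introduction}

Dirac's rule that physical states be annihilated by the constraints \cite{Dirac} has no normalizable solutions when zero lies in their continuous spectrum, and no solutions at all when they are second class. The Projection Operator formalism \cite{K} meets both difficulties. One projects onto a narrow window at the bottom of the spectrum of the sum of the squared constraints, rescales the coherent state matrix elements, and lets the window shrink. A field theory has infinitely many constraints, and it is then unclear whether the limit exists or what it describes.

Bomstad and Klauder \cite{BK} applied the method to gravity linearized about flat space. With a mixture of first and second class constraints, imposed on a finite lattice of Fourier modes, they found that only the transverse-traceless variables survive. They concluded that the method treats infinitely many constraints of both classes unambiguously. The closest continuum result is that of Dittrich and Thiemann \cite{DT}, who used trace-class weights for the first class constraints of Maxwell theory and linearized gravity on Minkowski space. Han and Thiemann \cite{HT} related such master constraints to group averaging for Abelian constraints, under technical assumptions. Earlier, Landsman and Wiedemann \cite{LW} had reduced the photon Fock space by averaging over finite-dimensional subspaces of the gauge group. These results do not cover infinitely many second class constraints, and the gravitational ones among them assume a flat background.

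Here we treat the general linear problem. We find the limiting kernel (Theorems 1 and 2), identify its Hilbert space (Theorem 3), and determine exactly when the outcome is the quantized reduced phase space for every presentation of the constraints (Theorem 4). As a consequence, the main result of \cite{BK} holds without a lattice on every vacuum background (Theorem 5), while the general claim made there about second class constraints is false.

Two known ideas enter the proofs: the conversion of second class constraints by auxiliary oscillators \cite{conv}, and the Onsager--Machlup limit for small Gaussian balls \cite[Sec.~4.7]{Bog}. It is also known that classical Dirac brackets in field theory can depend on boundary conditions \cite{amb}. The ambiguity found below occurs with the phase space, the fiducial vector and the linear span of the constraints all held fixed.

Section 2 contains the classical theory and Section 3 the quantization. Section 4 describes the gravitons, and Section 5 compares the results with earlier work. The appendices give a toy model and three proofs. We set $\hbar=1$.

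\section{Classical theory}

\subsection{Geometrodynamics}

Let $\Sigma$ be a manifold without boundary of dimension $d\geq2$, compact or not. For a metric $\gamma_{ab}$ and momentum density $\pi^{ab}$, the ADM constraints \cite{ADM} are
\begin{equation}
H=\gamma^{-1/2}\Big(\pi^{ab}\pi_{ab}-\frac{\pi^2}{d-1}\Big)-\gamma^{1/2}(R-2\Lambda),\qquad H_a=-2\pi_a{}^b{}_{|b}.
\end{equation}
Smear them with a smooth, compactly supported $\xi=(N,N^a)$ to obtain $C[\xi]=\int(NH+N^aH_a)$. They obey Dirac's algebra
\begin{equation}
\{C[\xi],C[\xi']\}=C\big[[\xi,\xi']\big],\label{alg}
\end{equation}
where $[\xi,\xi']$ is a local expression in $\xi$, $\xi'$ and $\gamma$.

\subsection{Perturbation about a vacuum background}

Fix a smooth solution $(\gamma,\pi)$ of the constraints. Smooth, compactly supported perturbations $x=(h_{ab},p^{ab})$ form a space $\Gamma_c$ with symplectic form
\[
\omega(x,x')=\int(h_{ab}p'^{ab}-p^{ab}h'_{ab}).
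\]
The linearized constraints are $C^{(1)}[\xi]=\omega(v_\xi,\cdot)$, where
\[
v_\xi=\big(\delta C[\xi]/\delta\pi,\;-\delta C[\xi]/\delta\gamma\big)\in\Gamma_c
\]
is a pure gauge perturbation. Evaluating (\ref{alg}) on the background gives the standard identity \cite{Mon}
\begin{equation}
\omega(v_\xi,v_{\xi'})=0.\label{iso}
\end{equation}

Linearizing (\ref{alg}) shows in the same way that the time derivative of a linearized constraint is another one. On flat three-space with unit lapse, for example, $\dot h_{ab}=2p_{ab}-\delta_{ab}p$ and $\dot p_{ab}=-G^{(1)}_{ab}$, where $G^{(1)}$ is the linearized spatial Einstein tensor. With $H^{(1)}=\nabla^2h-\partial_a\partial_bh_{ab}$ and $H^{(1)}_a=-2\partial_bp_{ab}$, the Bianchi identity gives
\begin{equation}
\dot H^{(1)}=\partial_aH^{(1)}_a,\qquad \dot H^{(1)}_a=0 .
\end{equation}
Thus no secondary constraints arise. Those of \cite{BK} set to zero the transverse trace of $p$ and the transverse vector part of $h$, and are really three gauge conditions. They may consistently be added. We call the resulting mixed set the \emph{enlarged system}, and we quantize it as well.

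\section{Quantization}

\subsection{Operators and coherent states}

Let $\Gamma$ be a separable complex Hilbert space, with inner product antilinear in the first argument and with $\omega=2\,\mathrm{Im}\langle\cdot,\cdot\rangle$. For gravity we require a continuous, real-linear, symplectic embedding of $\Gamma_c$ in $\Gamma$ with dense range, and call $\Gamma$ a \emph{Fock completion}. This is a choice of Gaussian fiducial vector. One always exists: lower the indices of $p$ and take $(h+i\gamma^{-1/2}p)/\sqrt2$ in $L^2$.

The kinematical Hilbert space is the Fock space $\mathfrak F(\Gamma)$. The function $\omega(x,\cdot)$ becomes the operator $\phi(x)=i[a^\dagger(x)-a(x)]$, with $[\phi(x),\phi(y)]=i\omega(x,y)$. The coherent vectors $|z\rangle=\me^{a^\dagger(z)}|0\rangle$ and the Weyl operators $W(x)=\me^{-i\phi(x)}$ satisfy
\begin{equation}
\langle z|z'\rangle=\me^{\langle z,z'\rangle},\qquad
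W(x)|z\rangle=\me^{-\|x\|^2/2-\langle x,z\rangle}|z+x\rangle .\label{weyl}
\end{equation}

Let the constraints be $\phi(f_j)$, where $\sum_j\|f_j\|^2<\infty$. Any countable family can be rescaled to meet this condition, and nothing is assumed about the commutators. We call $(f_j)$ a \emph{presentation} of its real span $\cC$. The constraint surface and the reduced phase space are
\begin{equation}
\cO=\{x\in\Gamma:\omega(x,\cC)=0\},\qquad \Gamma_R=\cO/(\overline{\cC}\cap\cO).
\end{equation}
The \emph{observables} are the $W(x)$ with $x\in\cO$.

The matrix $\omega(f_j,f_k)$ is a compact antisymmetric operator on real $\ell^2$. An orthogonal change of basis reduces it to $2\times2$ blocks with entries $\pm\nu_k$, $\nu_k>0$, and a kernel. This change preserves $\sum\|f_j\|^2$ and the quadratic form $\sum\phi(f_j)^2$ on coherent vectors. Hence
\begin{equation}
M\equiv\sum_j\phi(f_j)^2=\sum_k\nu_k(Q_k^2+P_k^2)+\sum_lZ_l^2,\label{normal}
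\end{equation}
where $Q_k=\phi(\alpha_k)$, $P_k=\phi(\beta_k)$ and $Z_l=\phi(g_l)$. Here $\omega(\alpha_k,\beta_k)=1$ and all other brackets vanish, so the pairs are second class and the $Z_l$ are first class. The vectors $\alpha_k,\beta_k,g_l$ have closed span $\overline\cC$.

The terms on the right of (\ref{normal}) are nonnegative and commute, and their sum has finite expectation on coherent vectors. They therefore define a self-adjoint $M$. Its zero-point term $M_0=\sum\nu_k\leq\sum\|f_j\|^2$ is finite.

Let $\Pi_k$ project onto the lowest level of $Q_k^2+P_k^2$. Two regulated projections appear in \cite{BK}:
\begin{equation}
\E_{n,m,\delta}=\Pi_1\cdots\Pi_n\;\E\Big[\sum_{l\leq m}Z_l^2\leq\delta^2\Big],\qquad
\E_\delta=\E[M\leq M_0+\delta^2].\label{proj}
\end{equation}
The calculation there uses the first, factorized form. We take $n$ finite and allow $m=\infty$. An index stops growing if its list of constraints is exhausted. With finitely many pairs and $\delta^2<2\min\nu_k$, the operator $\E_\delta$ equals the factorized projection with all constraints included.

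\subsection{The reduced reproducing kernel}

Put $a_k(x)=\omega(x,\beta_k)$ and $b_k(x)=\omega(\alpha_k,x)$. Let $\cD$ consist of those $x\in\Gamma$ with $\omega(x,g_l)=0$ for all $l$ and
\begin{equation}
\|x\|_*^2\equiv\|x\|^2+\tfrac12\sum_k\big[a_k(x)^2+b_k(x)^2\big]<\infty .
\end{equation}
This is a real Hilbert space, with inner product $(\cdot,\cdot)_*$. We call it the maximal domain of the Dirac bracket
\begin{equation}
\omega_D(x,y)=\omega(x,y)-\sum_k\big[a_k(x)b_k(y)-b_k(x)a_k(y)\big].\label{DB}
\end{equation}
It contains $\cO$, on which $\omega_D=\omega$. Let $\cN$ be the closed span in $\cD$ of the $\alpha_k,\beta_k,g_l$. Substitution shows that $\omega_D(\cN,\cD)=0$.

Now add one auxiliary oscillator for each pair. In $\widehat\Gamma=\Gamma\oplus\ell^2(\mathbb C)$ set
\begin{equation}
\hat x=\Big(x,\;\big(\,[a_k(x)-ib_k(x)]/\sqrt2\,\big)_k\Big),\qquad x\in\cD.
\end{equation}
Then $\|\hat x\|=\|x\|_*$ and $\omega(\hat x,\hat y)=\omega_D(x,y)$. Thus $\omega$ vanishes on the image $\widehat\cN$ of $\cN$, and a real orthonormal basis $(e_i)$ of $\widehat\cN$ is also complex orthonormal. We obtain a real-orthogonal decomposition
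\begin{equation}
\widehat\Gamma=\widehat\cN\oplus i\widehat\cN\oplus\Gamma_P,
\end{equation}
in which $\Gamma_P$ is a complex subspace. Let $\mathsf P$ project onto it. Identify a label $z\in\Gamma$ with $(z,0)$, and define
\begin{equation}
\chi(z)=\exp\Big(\tfrac12\sum_i\langle e_i,z\rangle^2\Big),\qquad
\cK(z,z')=\overline{\chi(z)}\,\chi(z')\,\me^{\langle\mathsf Pz,\mathsf Pz'\rangle}.\label{K}
\end{equation}

A second form of $\cK$ will be useful. Complexify the real Hilbert space $\cN$, extending $(\cdot,\cdot)_*$ bilinearly and $\|\cdot\|_*$ as a Hermitian norm. Given $z,z'$, define $w$ in this complexification by
\begin{equation}
(w,x)_*=i\langle z,x\rangle-i\langle x,z'\rangle,\qquad x\in\cN.\label{w}
\end{equation}
Its components are $i\langle z,e_i\rangle-i\langle e_i,z'\rangle$, so
\begin{equation}
\cK(z,z')=\exp\big[\langle z,z'\rangle-\tfrac12(w,w)_*\big].\label{K2}
\end{equation}

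\medskip\noindent{\bf Theorem 1}: {\it For all $z,z'\in\Gamma$,
\begin{equation}
\left|\frac{\langle z|\E_{n,m,\delta}|z'\rangle}{\langle0|\E_{n,m,\delta}|0\rangle}-\cK(z,z')\right|\leq|\cK(z,z')|\,(\me^{\Delta}-1),\label{err}
\end{equation}
where
\begin{equation}
\Delta=\inf\Big\{\big\|w-s-\sum_{l\leq m}c_lg_l\big\|_*^2+\delta^2\sum_l|c_l|^2\Big\}.\label{Delta}
\end{equation}
The infimum is over $s$ in the complexified span of the first $n$ pairs and over finitely supported complex sequences $c$. In particular, the rescaled kernel tends to $\cK$ as $n,m\to\infty$ and $\delta\to0$, at any relative rate.}

\medskip
The proof is in Appendix B. The theorem also covers $\E_\delta$ when there are finitely many pairs. With infinitely many pairs, $\E_\delta$ admits excited levels for every $\delta$, but it still leads to the same kernel. Write $\epsilon=\delta^2$, $F(\epsilon)=\langle0|\E_\delta|0\rangle$ and $\cK^\epsilon(z,z')=\langle z|\E_\delta|z'\rangle/F(\epsilon)$.

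\medskip\noindent{\bf Theorem 2}: {\it $F(\epsilon)>0$ for every $\epsilon>0$. The probability measures $d\mu_t\propto F(\epsilon)^2\me^{-2t\epsilon}d\epsilon$ concentrate at $\epsilon=0$ as $t\to\infty$, and for all $z,z'$,
\begin{equation}
\lim_{t\to\infty}\int|\cK^\epsilon(z,z')-\cK(z,z')|^2\,d\mu_t(\epsilon)=0.\label{mean}
\end{equation}
Hence, on any countable set of labels, $\cK^\epsilon\to\cK$ along some sequence $\epsilon\to0$. Whenever the unrestricted limit exists, it equals $\cK$.}

\medskip
The proof is in Appendix C.

\subsection{The physical Hilbert space}

The space $\mathfrak H_P$ is generated by vectors $|z\rangle\!\rangle$ with inner products $\cK(z,z')$. Observables act on these vectors by the formula in (\ref{weyl}).

\medskip\noindent{\bf Theorem 3}: {\it The map $U|z\rangle\!\rangle=\chi(z)|\mathsf Pz\rangle$ is unitary from $\mathfrak H_P$ onto $\mathfrak F(\Gamma_P)$. The map $x\mapsto\mathsf P\hat x$ identifies $(\cD/\cN,\omega_D)$ with $(\Gamma_P,\omega)$, and $UW(x)U^{-1}=W(\mathsf P\hat x)$ for $x\in\cO$. The observables act irreducibly if and only if $\cN+\cO$ is dense in $\cD$.}

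\medskip\noindent{\bf Proof}: A vector $(x,y)\in\widehat\Gamma$ has zero bracket with $\hat\alpha_k$ and $\hat\beta_k$ exactly when $y_k=[a_k(x)-ib_k(x)]/\sqrt2$. It has zero bracket with $\hat g_l$ exactly when $\omega(x,g_l)=0$. The symplectic complement of $\widehat\cN$ is $\widehat\cN\oplus\Gamma_P$, so
\[
\widehat\cN\oplus\Gamma_P=\{\hat x:x\in\cD\}.
\]
This identifies $\cD/\cN$ with $\Gamma_P$.

By (\ref{K}), $U$ is isometric. A vector $\hat x\in\Gamma_P$ orthogonal to every $(z,0)$ has $x=0$, and so vanishes. Thus $\mathsf P\Gamma$ is dense in $\Gamma_P$, and $U$ is onto.

For $x\in\cO$ we have $\hat x=(x,0)=u+\mathsf P\hat x$ with $u\in\widehat\cN$. The numbers $\langle e_i,u\rangle$ are real, so
\[
\chi(z+x)=\chi(z)\exp\big(\langle u,z\rangle+\tfrac12\|u\|^2\big).
\]
This factor cancels the contribution of $u$ in (\ref{weyl}), and gives $UW(x)=W(\mathsf P\hat x)U$.

If the image of $\cO$ is dense in $\Gamma_P$, irreducibility follows from that of the Fock representation and from strong continuity. If it is not, some $y\neq0$ in $\Gamma_P$ has zero bracket with that image. Then $W(y)$ is a nonscalar operator commuting with all observables. $\Box$

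\medskip
The method therefore always quantizes $\cD/\cN$. This space depends on the presentation, whereas $\Gamma_R$ does not.

\medskip\noindent{\bf Theorem 4}: {\it Let $\cC\subset\Gamma$ be a real subspace of countable algebraic dimension.

(a) If $\omega$ has finite rank on $\cC$, then for every presentation $\cD/\cN\cong\Gamma_R$ and the observables act irreducibly. All presentations give unitarily equivalent representations. If $\omega$ vanishes on $\cC$, the kernel itself depends only on $\overline\cC$.

(b) If $\omega$ has infinite rank on $\cC$, some basis of $\cC$ is a presentation for which $\mathfrak H_P$ carries infinitely many canonical pairs commuting with every observable.}

\medskip\noindent{\bf Proof}: In case (a) the pairs span a finite-dimensional space $\mathcal S$. For $x\in\cD$, the vector $x-\sum_k[a_k(x)\alpha_k+b_k(x)\beta_k]$ lies in $\cO$. Hence $\cD=\mathcal S\oplus\cO$ and $\cN=\mathcal S\oplus\cC_0$, where $\cC_0=\overline\cC\cap\cO$ is the closed span of the $g_l$. These are topological direct sums, so $\cD/\cN\cong\Gamma_R$ with equivalent norms. Theorem 3 gives irreducibility.

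For $x\in\cO$, the covariance $\|\mathsf P\hat x\|^2$ differs from $\mathrm{dist}(x,\cC_0)^2$ by a form of finite rank, because $\cC_0$ has finite codimension in $\cN$. By Shale's theorem \cite{Shale}, Fock representations are unitarily equivalent when their covariances define equivalent norms and differ by a Hilbert--Schmidt form. Finally, if there are no pairs then $\widehat\Gamma=\Gamma$ and $\widehat\cN=\overline\cC$, and these determine (\ref{K}).

Part (b) is proved in Appendix D. $\Box$

\section{Gravitonic states in the physical Hilbert space}

Choose test functions $\xi_j$ with dense span, scaled so that $\sum\|v_{\xi_j}\|^2<\infty$, and put $M=\sum\phi(v_{\xi_j})^2$. By continuity, $\overline\cC$ is the closure $\mathcal G$ of all the $v_\xi$, whatever the choice. An element $z\in\Gamma$ is determined by the distribution $\omega(\cdot,z)$ on $\Gamma_c$. Thus $\cO$ is the space of finite-norm distributional solutions of the linearized constraints.

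\medskip\noindent{\bf Theorem 5}: {\it For every smooth vacuum initial data set, every $\Lambda$, every Fock completion and all $z,z'\in\Gamma$,
\begin{equation}
\lim_{\delta\to0}\frac{\langle z|\E[M\leq\delta^2]|z'\rangle}{\langle0|\E[M\leq\delta^2]|0\rangle}=\cK(z,z').
\end{equation}
The limit does not depend on the $\xi_j$, and it commutes with the removal of a cutoff on their number. The physical Hilbert space is $\mathfrak F(\Gamma_P)$, where
\begin{equation}
\Gamma_P=\{z\in\Gamma:\ z\in\cO,\ iz\in\cO\}\cong\cO/\mathcal G.\label{grav}
\end{equation}
On it the constraints vanish and the observables act irreducibly.}

\medskip\noindent{\bf Proof}: By (\ref{iso}) there are no pairs, and we may take $g_l=v_{\xi_l}$. Then $\cD=\cO$ and $\cN=\mathcal G$. The condition $\langle\mathcal G,z\rangle=0$ means $\omega(\mathcal G,z)=\omega(\mathcal G,iz)=0$, which gives (\ref{grav}). Now apply Theorems 1, 3 and 4(a). $\Box$

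\medskip
No mode expansion, symmetry or gauge condition has been used. Equation (\ref{K2}) gives the squared physical norm of a normalized coherent state:
\begin{equation}
\me^{-\|z\|^2}\cK(z,z)=\exp\big[-2\,\mathrm{dist}(z,\cO)^2\big].
\end{equation}
Since $\Delta\leq\|w\|_*^2$, the regulated kernels are uniformly bounded on bounded sets of labels. They are holomorphic in $\bar z$ and $z'$, so their derivatives converge as well. Hence, for $z_1,\dots,z_r\in\Gamma_P$, the vector $a^\dagger(z_1)\cdots a^\dagger(z_r)|0\rangle$ reduces to the corresponding $r$-graviton state.

On flat $\mathbb R^3$ take
\[
\tilde z_{ab}(\mathbf k)=\tfrac12|\mathbf k|^{1/2}\tilde h_{ab}+i|\mathbf k|^{-1/2}\tilde p_{ab}.
\]
Here $v_\xi=\big(2\partial_{(a}N_{b)},\,(\partial_a\partial_b-\delta_{ab}\nabla^2)N\big)$, so (\ref{grav}) reads $k_a\tilde z_{ab}=0=\tilde z_{aa}$. This is the transverse-traceless space. On normalized coherent states with these labels, the vacuum is represented by
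\begin{equation}
\Psi_0=\exp\Big[-\frac12\int d^3k\,\Big(\frac{|\tilde p_{ab}|^2}{|\mathbf k|}+\frac{|\mathbf k|}4|\tilde h_{ab}|^2\Big)\Big].
\end{equation}
This is the functional of \cite{BK}, the coherent state form of Kucha\v r's ground state \cite{Ku}.

Finally, consider the enlarged system in a periodic box, with all modes $\mathbf k\neq0$ included. Then $\Gamma$ is an orthogonal sum of finite-dimensional blocks labelled by $\pm\mathbf k$, and $\Gamma_R$ is again transverse-traceless.

Suppose first that the constraints are presented block by block, as in \cite{BK}. The truncations of any $x\in\cD$ to finitely many blocks converge to $x$ in $\|\cdot\|_*$. They lie in $\cN+\cO$ by the argument for Theorem 4(a). Theorem 3 therefore gives exactly the transverse-traceless Fock space, so this particular presentation survives the removal of the lattice.

However, $\omega$ has infinite rank on these constraints. By Theorem 4(b), one can replace them by finite linear combinations with the same span, keep the same fiducial vector, and obtain infinitely many extra oscillators that commute with all the gravitons.

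\section{Conclusion}

The flat-space results of \cite{BK,DT} extend to all vacuum backgrounds, all Fock completions and all coherent states. In \cite{DT} the number of retained modes is chosen after the width of the window. Estimate (\ref{err}) controls the two limits together. For mixed systems, Theorem 3 gives an exact test of whether a given presentation yields only the observable degrees of freedom. Theorem 4 shows that every presentation passes this test precisely when the second class sector is finite. In particular, adding infinitely many gauge conditions turns an unambiguous quantization of linearized gravity into an ambiguous one.

Two limits of scope should be noted. With infinitely many second class pairs, we have proved full convergence for the factorized projection, but only convergence in the sense of Theorem 2 for the single window. This does not affect Theorem 5. Also, the theory is strictly linear: as in \cite{BK}, we do not impose the second-order conditions that arise on compact slices with Killing fields \cite{Hig}.

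\appendix

\section{Appendix: A toy model with a spurious oscillator}

Take $\Gamma=\ell^2(\mathbb C)$, with $z_j=(q_j+ip_j)/\sqrt2$ for $j\geq0$. Let $r_k=q_0$ for odd $k$ and $r_k=p_0$ for even $k$. For $k\geq1$ impose
\begin{equation}
Q_k=2^{-k}\Big(q_k+r_k+\sum_{0<j<k}\{r_k,r_j\}\,p_j\Big),\qquad P_k=2^kp_k,
\end{equation}
with weights $\nu_k=8^{-k}$. These are canonical pairs. Indeed $\{Q_k,P_l\}=\delta_{kl}$, and for $l<k$ the bracket $\{Q_l,Q_k\}$ is proportional to $\{r_k,r_l\}+\{r_l,r_k\}=0$.

The constraints force $p_k=0$ and $q_k=-r_k$. Their only square-summable solution is zero, so $\Gamma_R$ is a point. Yet $q_0$ and $p_0$ commute with every $P_k$, and their brackets with $Q_k$ have size at most $2^{-k}$. They therefore correspond to elements of $\cD$, with Dirac bracket $1$. By Theorem 3, $\mathfrak H_P$ is infinite dimensional.

\section{Appendix: Convergence of the factorized kernel}

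{\bf Proof of Theorem 1}: For $x\in\cN$, (\ref{weyl}) and (\ref{w}) give
\begin{equation}
\langle z|\me^{i\phi(x)}|z'\rangle=\exp\big[\langle z,z'\rangle+i(w,x)_*-\tfrac12\|x\|^2\big].\label{me}
\end{equation}
We also use the Weyl expansion of the oscillator ground state projection,
\begin{equation}
\Pi_k=\int\frac{da\,db}{2\pi}\,\me^{-(a^2+b^2)/4}\,\me^{i\phi(a\alpha_k+b\beta_k)}.
\end{equation}
Let $\mathcal S$ be the span of the first $n$ pairs, and let $y=\sum_{l\leq m}c_lg_l$ be a finite real combination. Then
\begin{equation}
\langle z|\Pi_1\cdots\Pi_n\me^{i\phi(y)}|z'\rangle=A\,\me^{\langle z,z'\rangle}\int_{\mathcal S}ds\;\me^{i(w,s+y)_*-\|s+y\|_*^2/2},\label{B3}
\end{equation}
where $A>0$ does not depend on $y,z,z'$.

Let a prime on $g_l$ or $y$ denote the component $*$-orthogonal to $\mathcal S$. Let $\mathcal T$ be the closed span of the $g_l'$ with $l\leq m$, and decompose $w=w_{\mathcal S}+w_{\mathcal T}+w_\perp$ orthogonally. After a shift of $s$, the integral in (\ref{B3}) becomes a positive constant times
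\begin{equation}
\me^{-(w_{\mathcal S},w_{\mathcal S})_*/2}\;\me^{i(w_{\mathcal T},y')_*-\|y'\|_*^2/2}.\label{B4}
\end{equation}

The operator $\sum_{l\leq m}g_l'(g_l',\cdot)_*$ is trace class and injective on $\mathcal T$. Let $t_i$ be an orthonormal eigenbasis with eigenvalues $\kappa_i>0$, and put $w_i=(w,t_i)_*$. Take independent standard normal variables $X_i$, write $\zeta(u)=\sum(u,t_i)_*X_i$, and denote their expectation by $\mathrm{Av}$. The second factor in (\ref{B4}) equals
\[
\mathrm{Av}\,\exp\Big[i\zeta(y')+\sum_iw_iX_i-\tfrac12\sum_iw_i^2\Big].
\]
A finite complex measure is determined by its characteristic function. This formula therefore identifies the joint spectral measure of the $Z_l$ in (\ref{B3}), with $Z_l$ represented by $\zeta(g_l')$. The spectral window becomes the event $B=\{\sum\kappa_iX_i^2\leq\delta^2\}$, which has positive probability. Dividing by the value at $z=z'=0$ and using (\ref{K2}), we find
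\begin{equation}
\frac{\langle z|\E_{n,m,\delta}|z'\rangle}{\langle0|\E_{n,m,\delta}|0\rangle}=\cK(z,z')\,\me^{(w_\perp,w_\perp)_*/2}\,Y,\qquad
Y=\mathrm{Av}\big[\me^{\sum w_iX_i}\,\big|\,B\big].\label{B5}
\end{equation}

The event $B$ is invariant under each sign change $X_i\to-X_i$. By $L^2$ convergence of the exponentials,
\[
Y=\lim_{r\to\infty}\mathrm{Av}\Big[\prod_{i\leq r}\cosh(w_iX_i)\,\Big|\,B\Big].
\]
Comparison of power series gives $|\prod\cosh(w_iX_i)-1|\leq\prod\cosh(|w_i|X_i)-1$.

On $B$, each factor with $\kappa_i\geq\delta^2$ is at most $\exp(|w_i|^2\delta^2/2\kappa_i)$. For the other factors we use Harris's inequality \cite{Harris}: an increasing and a decreasing function of independent real variables have nonpositive covariance. Their product increases with the $|X_i|$, while the indicator of $B$ decreases. Its conditional mean is therefore at most its unconditional mean $\prod\me^{|w_i|^2/2}$. Thus
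\begin{equation}
|Y-1|\leq\me^\theta-1,\qquad\theta=\tfrac12\sum_i|w_i|^2\min(1,\delta^2/\kappa_i).
\end{equation}

The sequences $\big(\kappa_i^{-1/2}(g_l',t_i)_*\big)_l$ are orthonormal. For $u=\sum c_lg_l'$ with complex $c_l$, Bessel's inequality gives $\sum_i|(u,t_i)_*|^2/\kappa_i\leq\sum|c_l|^2$. Hence
\[
\theta\leq\|w_{\mathcal T}-u\|_*^2+\delta^2\sum|c_l|^2 .
\]
Also $\|w-s-\sum c_lg_l\|_*^2\geq\|w_\perp\|_*^2+\|w_{\mathcal T}-u\|_*^2$. Therefore $\theta+\frac12\|w_\perp\|_*^2\leq\Delta$, and (\ref{B5}) gives (\ref{err}).

Finally, $w$ can be approximated arbitrarily well by a finite combination of the $\alpha_k,\beta_k,g_l$. That combination is admissible in (\ref{Delta}) for all large $n,m$, and its cost $\delta^2\sum|c_l|^2$ tends to zero with $\delta$. So $\Delta\to0$. $\Box$

\section{Appendix: The single spectral window}

{\bf Proof of Theorem 2}: Write $S=M-M_0=\sum S_i$, where each $S_i\geq0$ is either $\nu_k(Q_k^2+P_k^2-1)$ or $Z_l^2$. For $\mathrm{Re}\,\tau>0$ put
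\[
L(\tau)=\langle0|\me^{-\tau S}|0\rangle,\qquad L_{zz'}(\tau)=\langle z|\me^{-\tau S}|z'\rangle .
\]

\emph{Finite truncations.} The standard Weyl expansions are
\begin{align*}
\me^{-\tau\nu(Q^2+P^2-1)}&=\frac1{1-\me^{-2\tau\nu}}\int\frac{da\,db}{2\pi}\,\me^{-(a^2+b^2)\coth(\tau\nu)/4}\,\me^{i(aQ+bP)},\\
\me^{-\tau Z^2}&=(4\pi\tau)^{-1/2}\int dc\;\me^{-c^2/4\tau}\,\me^{icZ}.
\end{align*}
Keep finitely many $S_i$, and collect the integration variables in a vector $u$. Put $x_u=\sum(a_k\alpha_k+b_k\beta_k)+\sum c_lg_l$. Define a symmetric matrix $A_\tau$ and a vector $\lambda$ by
\[
u^TA_\tau u=\|x_u\|^2+\tfrac12\sum_k\coth(\tau\nu_k)(a_k^2+b_k^2)+\frac1{2\tau}\sum_lc_l^2,\qquad\lambda^Tu=(w,x_u)_* .
\]
The matrix $A_\tau$ has positive definite real part. By (\ref{me}), the truncated $L$ is $(\det A_\tau)^{-1/2}$ times one prefactor for each $S_i$, and the truncated ratio is
\begin{equation}
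L_{zz'}/L=\exp\big[\langle z,z'\rangle-\tfrac12\lambda^TA_\tau^{-1}\lambda\big].\label{C1}
\end{equation}
The truncated exponentials converge strongly to $\me^{-\tau S}$.

\emph{Positivity of $F$.} For $t>0$, Fischer's inequality bounds $\det A_t$ by the product of the determinants of its diagonal blocks. Hence $L(t)\geq\prod_iL_i(t)$, where $L_i(t)=\langle0|\me^{-tS_i}|0\rangle$. Each $L_i$ decays no faster than $t^{-1/2}$. By Jensen's inequality, $0\leq-t^{-1}\log L_i(t)\leq\langle0|S_i|0\rangle$, and these bounds are summable. Dominated convergence gives $t^{-1}\log L(t)\to0$.

If $F(\epsilon)=0$ for some $\epsilon>0$, then $L(t)\leq\me^{-t\epsilon}$, a contradiction. Since $F$ is increasing and at most $1$, we also have
\[
\mu_t([\epsilon,\infty))\leq F(\epsilon/2)^{-2}\me^{-t\epsilon}\to0 .
\]

\emph{A bound on the ratio.} For complex $u=u_1+iu_2$ let $\rho(u)^2=\|x_{u_1}\|^2+\|x_{u_2}\|^2$. Equation (\ref{w}) gives $|\lambda^Tu|\leq b\,\rho(u)$, with $b=\sqrt2(\|z\|+\|z'\|)$. For $u=A_\tau^{-1}\lambda$,
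\[
\rho(u)^2\leq\mathrm{Re}\,\bar u^TA_\tau u=\mathrm{Re}\,\bar u^T\lambda\leq b\,\rho(u).
\]
Therefore $|\lambda^TA_\tau^{-1}\lambda|\leq b^2$, uniformly in $\tau$ and in the truncation. It follows that $L_{zz'}=RL$, with $R$ bounded and holomorphic on $\mathrm{Re}\,\tau>0$.

\emph{The limit of the ratio.} For $t>0$, and with $w$ replaced by any real element of $\cN$,
\[
\lambda^TA_t^{-1}\lambda=\max_u\big[2(w,x_u)_*-u^TA_tu\big].
\]
As $t\to\infty$, $u^TA_tu$ decreases to $\|x_u\|_*^2$. The maximum thus increases with $t$ and with the truncation, and its supremum over both is $(w,w)_*$. Polarization extends the limit to complex $w$. By (\ref{C1}) and (\ref{K2}), $R(t)\to\cK\equiv\cK(z,z')$. Vitali's theorem, applied to the bounded family $\tau\mapsto R(t\tau)$, then gives for each fixed $J$
\begin{equation}
\sup_{|s|\leq Jt}|R(t+is)-\cK|\to0\qquad(t\to\infty).\label{C2}
\end{equation}

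\emph{Passage to the window.} The Laplace transforms of $F$ and $(\cK^\epsilon-\cK)F$ are $L/\tau$ and $(R-\cK)L/\tau$. By Plancherel's theorem, the integral in (\ref{mean}) is the average of $|R(t+is)-\cK|^2$ with weight $|L(t+is)|^2ds/(t^2+s^2)$.

We bound the tails of this weight by Wiener's argument for positive definite functions. The function $|L(t+is)|^2$ is nonnegative and is the Fourier transform of a positive measure. The triangle function $(1-|s|/t)_+$ has nonnegative Fourier transform. So the integral of $|L|^2$ against any translate of the triangle is at most its integral against the triangle itself. Consequently, the integral of $|L|^2$ over any interval of length $t$ is at most $2I$, where $I=\int_{-t}^t|L(t+is)|^2ds$.

The total weight is at least $I/2t^2$. For an integer $J\geq2$, the weight of $|s|>Jt$ is at most $4It^{-2}\sum_{j\geq J}j^{-2}$. Its relative weight is therefore at most $8/(J-1)$, for every $t$. Since $R$ is bounded, (\ref{C2}) proves (\ref{mean}).

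The final assertions follow by summing (\ref{mean}) over finitely many pairs of labels, using the concentration of $\mu_t$, and taking a diagonal sequence. $\Box$

\section{Appendix: Construction of the spurious oscillators}

{\bf Proof of Theorem 4(b)}: Write $\cC=(\cC\cap\cO)\oplus\cC_1$. Then $\cC_1$ is infinite dimensional, and $\omega$ is nondegenerate on it. Put $\cC_0=\overline\cC\cap\cO$. The Banach space $\overline\cC/\cC_0$ contains a copy of $\cC_1$, so its algebraic dimension is uncountable.

\emph{Step 1.} We choose canonical pairs $(x_1,x_2),(x_3,x_4),\dots$ in $\overline\cC$ that are linearly independent modulo $\cC+\cC_0$. Given $x_1,\dots,x_{2r}$, let $Y$ be their symplectic complement in $\overline\cC$, and put
\[
Y_0=Y\cap\big(\cC+\cC_0+\mathrm{span}\{x_1,\dots,x_{2r}\}\big).
\]
Since $Y_0/\cC_0$ has countable dimension, $Y_0$ has infinite codimension in $Y$. Choose $x_{2r+1}\in Y\setminus Y_0$. It is not in $\cC_0$, so $\omega(x_{2r+1},\cdot)$ does not vanish on $Y$. The affine hyperplane on which this functional equals $1$ spans $Y$. It therefore contains a point $x_{2r+2}$ outside $Y_0+\mathbb Rx_{2r+1}$.

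\emph{Step 2.} Enumerate a basis of $\cC_1$. Suppose that $k-1$ canonical pairs in $\cC_1$ have been constructed, with span $\mathcal S$. Take the first basis vector outside $\mathcal S$ and subtract its symplectic projection onto $\mathcal S$. Call the result $u$.

Let $y$ run through a basis of $\mathcal S$, the vector $u$, and $x_1,\dots,x_{4k}$. The functionals $\omega(y,\cdot)$ are linearly independent on $\cC_1$. Indeed, a combination that vanishes there comes from a vector of $\cC_0$. Step 1 forces the coefficients of the $x_i$ to vanish, and $\cC_1\cap\cC_0=0$ does the same for the others. Hence there is $v\in\cC_1$ with
\[
\omega(u,v)=1,\qquad\omega(\mathcal S,v)=0,\qquad\omega(x_i,v)=0\quad(i\leq4k).
\]
Set $\alpha_k=\eta u$ and $\beta_k=v/\eta$. For sufficiently small $\eta>0$,
\begin{equation}
a_k(x_i)=0,\qquad|b_k(x_i)|\leq2^{-k}\qquad(i\leq4k).\label{D1}
\end{equation}

The pairs obtained in this way form a basis of $\cC_1$. Add a square-summable basis $(g_l)$ of $\cC\cap\cO$, and choose $\nu_k>0$ with $\sum\nu_k(\|\alpha_k\|^2+\|\beta_k\|^2)<\infty$. The vectors $\sqrt{\nu_k}\,\alpha_k$, $\sqrt{\nu_k}\,\beta_k$ and $g_l$ are a basis of $\cC$ and a presentation, already in the form (\ref{normal}).

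\emph{Step 3.} Since $x_i\in\overline\cC$ and $g_l\in\cO$, we have $\omega(x_i,g_l)=0$. With (\ref{D1}), this gives $x_i\in\cD$.

On the span of $x_1,\dots,x_{4k}$, only the first $k-1$ terms of the sum in (\ref{DB}) can be nonzero. Each has rank at most two, so there $\omega_D$ has rank at least $4k-2(k-1)$. Thus $\omega_D$ has infinite rank on the span of all the $x_i$, which therefore contains infinitely many canonical pairs for the Dirac bracket.

For $y\in\cO$ we have $\omega_D(x_i,y)=\omega(x_i,y)=0$. By Theorem 3, these pairs are represented on $\mathfrak H_P$ and commute with every observable. $\Box$

\end{document}
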